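\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exam}{Example}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\dC}{{\mathbb{C}}}
\newcommand{\dN}{{\mathbb{N}}}
\newcommand{\dR}{{\mathbb{R}}}
\newcommand{\dZ}{{\mathbb{Z}}}
\newcommand{\gog}{\mathfrak{g}}
\newcommand{\ii}{{\mathrm{i}}}
\newcommand{\wt}{{\mathrm{wt}}}
\newcommand{\Tr}{{\mathrm{Tr}}}
\newcommand{\mn}{\medskip}
\newcommand{\edex}{\circ}

\title[Convergence of the bootstrap]{Exponential Convergence of the Quantum Mechanical Bootstrap}
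\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}


\maketitle

\begin{abstract}
The quantum mechanical bootstrap looks for eigenvalues of an element $H$ of the Weyl algebra by means of linear functionals which satisfy the eigenvalue equation and are nonnegative on squares of bounded degree. Its convergence is proved, with a rate, for large classes of Hamiltonians in any number of degrees of freedom. For anharmonic oscillators and for elliptic Hamiltonians of any order, energies and expectation values at level $k$ are within $e^{-ck}$ of those of a true eigenstate. For Yang--Mills matrix models with a fixed gauge group, whose potentials have flat directions, the error is at most $e^{-ck^{1/4}}$. The main tool is an explicit approximation of truncated positive functionals by states of the Schr\"odinger representation. It rests on the positivity of the falling factorials of the number operator. A Hamiltonian with compact resolvent is given for which the bootstrap excludes no nonnegative energy at any level.
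\end{abstract}

\section{Introduction}
Positivity of moment matrices was used to locate eigenvalues by C.R.~Handy and D.~Bessis \cite{hb} in 1985. In 2020 X.~Han, S.A.~Hartnoll and J.~Kruthoff \cite{hhk} gave the method the form now known as the \textit{quantum mechanical bootstrap}. Let $H$ be a Hermitian polynomial in position and momentum operators, and let $\psi$ be a rapidly decreasing normalized eigenfunction with eigenvalue $E$. Then the functional $\omega(y)=\langle y\psi,\psi\rangle$ on the Weyl algebra $\cA$ satisfies
\begin{gather}\label{eq_boot}
\omega(1)=1,\qquad \omega(y^*y)\geq 0,\qquad \omega(y(H-E))=0.
\end{gather}
If only the conditions of degree at most $2k$ are kept, a semidefinite feasibility problem results. The set $\Sigma_k$ of energies for which it is solvable contains all such eigenvalues and decreases with $k$. In computations it shrinks to the spectrum very quickly. Exponential rates are reported for one-dimensional models by D.~Berenstein and G.~Hulsey \cite{bh}, and variants of the method are applied to matrix models in \cite{hhk,lin}.

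The basic problem is whether the bootstrap always converges to the spectrum, and how fast. The general convergence theorems for noncommutative polynomial optimization \cite{hm,pna} assume bounded generators, and the rates of \cite{abrb} concern spin systems. For the Weyl algebra the first two conditions in (\ref{eq_boot}) are not enough: M.~Navascu\'es et al.\ \cite{paradox} showed that the resulting lower bounds for $\omega(H)$ stop improving after the first step. J.~Cimpri\v c \cite{cim} approximates the lowest eigenvalue by a different hierarchy, which uses the denominators of Schm\"udgen's Positivstellensatz \cite{sweyl}. For (\ref{eq_boot}) itself the harmonic oscillator is solved exactly in \cite{amy}, and the analogous method for the one-matrix integral is justified in \cite{kz} through the classical moment problem. We know of no earlier convergence theorem for general oscillators in several variables or for the Yang--Mills models, and of no proved rate even for the quartic oscillator.

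Here we answer the question for these systems. On every bounded energy interval we prove
\begin{gather}\label{eq_rate}
\mathrm{dist}(E,\mathrm{spec}\,H)\leq e^{-ck^\gamma}\quad\mbox{for}\ E\in\Sigma_k\ \mbox{and all large}\ k,
\end{gather}
together with the same bound for expectation values. We obtain $\gamma=1$ for $-\Delta+V$ on $\dR^d$ whenever the leading form of the polynomial $V$ is positive definite, and for all globally elliptic Hamiltonians. We obtain $\gamma=1/4$ for the bosonic Yang--Mills matrix models. We also show that discreteness of the spectrum alone does not imply convergence.

The idea is taken from the work of Yu.~Savchuk and K.~Schm\"udgen \cite{ss} on induced representations. If $\cB$ is the range of a conditional expectation on $\cA$, then a character of $\cB$ can be induced to $\cA$ exactly when it is nonnegative on $\sum\cA^2\cap\cB$. This cone can be much larger than $\sum\cB^2$. For the Weyl algebra and the polynomials in the number operator it was determined in \cite{fs}, see also \cite[Examples 1 and 10]{ss}. The harmonic oscillator shows what it has to do with the bootstrap.

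\begin{exam}\label{exam_osc}
Let $aa^*-a^*a=1$ and $H=N:=a^*a$. The last condition in (\ref{eq_boot}) says that $\omega$ agrees on $\dC[N]$ with the character $N\mapsto E$. Every real $E$ gives a character which is nonnegative on the squares of $\dC[N]$. However,
$$
a^{*j}a^j=N(N-1)\cdots(N-j+1)
$$
is a square in $\cA$. Hence $E(E-1)\cdots(E-j+1)\geq0$ for $j\leq k$, and $\Sigma_k$ contains no points below $k-1$ other than the eigenvalues $0,1,2,\dots$. \hfill $\edex$
\end{exam}

For other Hamiltonians the restriction of $\omega$ to $\dC[N]$ is no character. We show that the same cone still confines it to the integers, up to an exponentially small error, provided that its moments do not grow too fast. A polynomial in $N$ then serves as a vacuum projection, and $\omega$ is nearly a vector functional of a representation induced from the vacuum.

Section \ref{sect_pseudo} contains the positivity statement for polynomials in $N$. In Section \ref{sect_approx} we construct the approximating state, and in Section \ref{sect_conv} we derive (\ref{eq_rate}) from a growth condition on the solutions of (\ref{eq_boot}). This condition is verified for quasi-elliptic Hamiltonians in Section \ref{sect_ell} and for Yang--Mills models in Section \ref{sect_ym}. Section \ref{sect_further} contains further examples, among them the one without convergence. Our results concern the hierarchy in which all words in positions and momenta are used. They do not cover the reduced one-dimensional scheme that keeps only the Hankel matrix of the position, the limit of infinite matrix size, or potentials with arbitrarily degenerate valleys.

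The following notation is fixed. The Weyl algebra $\cA$ is the complex unital $*$-algebra with Hermitian generators $q_1,\dots,q_d,p_1,\dots,p_d$, where $[q_j,p_l]=\ii\delta_{jl}$ and all other pairs commute. The span of the words of length at most $k$ in these generators is $\cA^{(k)}$, and $\deg$ is the corresponding degree. The Schr\"odinger representation $\pi_0$ acts on the Schwartz space $\cS\subseteq L^2(\dR^d)$. We also write $\pi_0(y)$ for $\pi_0(y)\otimes I$ on $\cS\otimes\cK$, where $\cK$ is a finite-dimensional Hilbert space. A Hermitian element $H\in\cA$ is called \textit{regular} if the closure of $\pi_0(H)$ is self-adjoint, has compact resolvent and has all its eigenfunctions in $\cS$. The spectrum of this closure is denoted by $\mathrm{spec}\,H$.

\section{Pseudo-states and the number operator}\label{sect_pseudo}

\begin{defn}
A \textit{pseudo-state of level $k$} is a linear functional $\omega$ on $\cA^{(2k)}$ such that $\omega(1)=1$ and $\omega(y^*y)\geq0$ for $y\in\cA^{(k)}$. Let $H=H^*\in\cA$, $k\geq\deg H$ and $E\in\dR$. We call $\omega$ a \textit{solution with energy $E$} if
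$$
\omega(y(H-E))=0\quad\mbox{for all}\ y\in\cA^{(2k-\deg H)}.
$$
The set of energies of solutions of level $k$ is denoted by $\Sigma_k$.
\end{defn}

A pseudo-state defines a nonnegative form $(x,y)\mapsto\omega(y^*x)$ on $\cA^{(k)}$. In particular $\omega$ is Hermitian. We write $\norm{y}_\omega=\omega(y^*y)^{1/2}$. For a solution we have
\begin{gather}\label{eq_null}
\norm{y(H-E)}_\omega=0\quad\mbox{for}\ y\in\cA^{(k-\deg H)}.
\end{gather}
If $H$ is regular, then $\mathrm{spec}\,H\subseteq\Sigma_k$ for all $k$.

Let $\lambda_1,\dots,\lambda_d$ be positive numbers. They will be chosen in Section \ref{sect_conv}. Put
$$
a_j=2^{-1/2}(\lambda_jq_j+\ii\lambda_j^{-1}p_j),\qquad N=a_1^*a_1+\dots+a_d^*a_d.
$$
We use multi-indices $\mu,\nu,\eta\in\dN_0^d$. Suitably rescaled Hermite functions form an orthonormal basis $(e_\eta)$ of $L^2(\dR^d)$ such that
\begin{gather}\label{eq_fock}
\pi_0(a^\mu)e_{\eta+\mu}=\sqrt{(\eta+\mu)!/\eta!}\;e_\eta,
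\end{gather}
while $\pi_0(a^\mu)$ annihilates the remaining basis vectors.

\begin{lemma}\label{lemma_fact}
For every polynomial $f$ and every $j\in\dN_0$ we have
$$
a^\mu f(N)=f(N+|\mu|)a^\mu,\qquad\sum_{|\eta|=j}\frac{a^{*\eta}a^\eta}{\eta!}=\binom Nj.
$$
\end{lemma}
\noindent\textbf{Proof.} The first formula follows from $a_lN=(N+1)a_l$. For the second, apply $y\mapsto\sum_la_l^*ya_l$ to both sides. The left side becomes $j+1$ times the sum over $|\eta|=j+1$. The right side becomes $N\binom{N-1}j=(j+1)\binom N{j+1}$. The assertion follows by induction. \hfill $\Box$\mn

Thus $\binom Nj$ lies in $\sum\cA^2\cap\dC[N]$. The next lemma is the form in which we use this cone.

\begin{lemma}\label{lemma_pos}
Let $\omega$ be a pseudo-state of level $k$ and $y\in\cA^{(m)}$. For $f\in\dR[x]$ with $\deg f\leq k-m$ put $\varphi(f)=\omega(y^*f(N)y)$. If $t\in\dN_0$, $g\in\dR[x]$ is nonnegative on $[t,\infty)$ and $t+\deg g\leq k-m$, then
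$$
\varphi\left(\binom xt g\right)\geq0.
$$
\end{lemma}
\noindent\textbf{Proof.} The polynomial $g$ is a sum of terms $u^2$ and $(x-t)v^2$ with $u,v\in\dR[x]$, each term of degree at most $\deg g$. By Lemma \ref{lemma_fact},
$$
\varphi\left(\binom xtu^2\right)=\sum_{|\eta|=t}\frac1{\eta!}\norm{a^\eta u(N)y}_\omega^2\geq0,
$$
where $a^\eta u(N)y\in\cA^{(k)}$. Since $\binom xt(x-t)=(t+1)\binom x{t+1}$, the terms of the second kind are treated in the same way. \hfill $\Box$\mn

So a polynomial which vanishes at $0,1,\dots,t-1$ has to be estimated only on $[t,\infty)$. Its values between these integers play no role.

\section{Approximation of pseudo-states by states}\label{sect_approx}
We need two facts about polynomials. Combining zeros at the first integers with Chebyshev estimates is a familiar device in approximate inclusion--exclusion, see \cite{kls}.

\begin{lemma}\label{lemma_cheb}
Let $\Lambda>0$. If $f\in\dR[x]$ has degree at most $n$ and $|f|\leq M$ on $[\Lambda/2,\Lambda]$, then $|f(x)|\leq M(8x/\Lambda)^n$ for $x\geq\Lambda$.
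\end{lemma}
\noindent\textbf{Proof.} By the extremal property of the Chebyshev polynomial $T_n$ we have $|f(x)|\leq MT_n(4x/\Lambda-3)$, and $T_n(u)\leq(2u)^n$ for $u\geq1$. \hfill $\Box$

\begin{lemma}\label{lemma_cut}
Let $r,D,S\in\dN$. There are $\phi,\tilde h\in\dR[x]$ with $\deg\phi\leq D-1$ and $\deg\tilde h\leq S(D-1)$ such that, with $h:=\phi^S\tilde h$, we have for $0\leq x\leq rD^2$
$$
0\leq\phi\leq\min(1,r/x),\qquad0\leq\tilde h\leq4^S,\qquad0\leq1-h\leq\min\big(1,(4x/3r)^S\big).
$$
\end{lemma}
\noindent\textbf{Proof.} Substitute $x=rD^2\sin^2\vartheta$ and let $\phi$ be the normalized Fej\'er kernel
$$
\phi=\left(\frac{\sin D\vartheta}{D\sin\vartheta}\right)^2=\frac1{D^2}\sum_{j,l=1}^D\cos\big(2(j-l)\vartheta\big).
$$
It is a polynomial in $x$ of degree $D-1$, and it satisfies the first estimate. From $1-\cos2j\vartheta\leq2j^2\sin^2\vartheta$ and $\sum_{j,l}(j-l)^2=D^2(D^2-1)/6$ we get $1-\phi\leq x/3r$. Put
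$$
\tilde h=\sum_{j=0}^S\binom{2S}j(1-\phi)^j\phi^{S-j}.
$$
Then $0\leq\tilde h\leq4^S$. Further, $1-h=\sum_{j>S}\binom{2S}j(1-\phi)^j\phi^{2S-j}$ lies in $[0,1]$ and is at most $4^S(1-\phi)^S$. \hfill $\Box$\mn

The following theorem is the central result of the paper. No Hamiltonian occurs in it.

\begin{thm}\label{thm_round}
Let $m,r,s,D\in\dN$ satisfy $r\geq6m$, $r\geq s$ and $D\geq32$, and put $n=2^{12}rD$. Let $\omega$ be a pseudo-state of level $k\geq2n+m$. Suppose that for some $B>0$ and all $|\mu|\leq m$
\begin{gather}\label{eq_mom}
\norm{a^\mu}_\omega\leq B,\qquad\norm{N^sa^\mu}_\omega\leq B\Big(\frac r6\Big)^s,\qquad\norm{N^na^\mu}_\omega\leq B\Big(\frac{rD^2}{32}\Big)^n.
\end{gather}
Then there exist a finite-dimensional Hilbert space $\cK$ and a vector $\Psi\in\cS\otimes\cK$ such that
$$
\big|\omega(a^{*\nu}a^\mu)-\langle\pi_0(a^{*\nu}a^\mu)\Psi,\Psi\rangle\big|\leq36B^24^{-s}\quad\mbox{for}\ |\mu|,|\nu|\leq m.
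$$
\end{thm}
\noindent\textbf{Proof.} Put $R=256r$, $S=4R$ and $\Lambda=rD^2/2$. Then $n=16RD$ and $\Lambda\geq2R$. Let $\phi,\tilde h,h$ be as in Lemma \ref{lemma_cut}, and define
$$
\Pi(x)=\prod_{j=1}^R\Big(1-\frac xj\Big),\qquad Z(x)=(8x/\Lambda)^n.
$$
Let $\cK$ be the quotient of $\cA^{(k)}$ by the null space of $\norm\cdot_\omega$, and write $[y]$ for the class of $y$. We set
$$
\Psi=\sum_{|\eta|<R}\frac1{\sqrt{\eta!}}\;e_\eta\otimes\big[\Pi(N)a^\eta h(N)\big].
$$
The elements in brackets have degree at most $3R+16R(D-1)\leq n$, so this makes sense.

Fix $\mu,\nu$ with $|\mu|,|\nu|\leq m$. For a polynomial $f$ we write $f_\mu(x)=f(x+|\mu|)$. From (\ref{eq_fock}) and Lemma \ref{lemma_fact} we obtain
$$
\pi_0(a^\mu)\Psi=\sum_{|\eta|<R-|\mu|}\frac1{\sqrt{\eta!}}\;e_\eta\otimes\big[\Pi(N)a^\eta h_\mu(N)a^\mu\big].
$$
Put $t=R-\max(|\mu|,|\nu|)$, so that $R/2\leq t\leq R$. Applying Lemma \ref{lemma_fact} once more, we get
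\begin{gather}\label{eq_theta}
\langle\pi_0(a^{*\nu}a^\mu)\Psi,\Psi\rangle=\omega\big(a^{*\nu}(h_\mu h_\nu\Theta)(N)a^\mu\big),\qquad\Theta(x):=\sum_{j<t}\binom xj\Pi(x-j)^2.
\end{gather}
Let $y=a^\mu+\zeta a^\nu$ with $\zeta^4=1$, and let $\varphi$ be the functional of Lemma \ref{lemma_pos}. It is defined in degrees up to $2n$. By (\ref{eq_theta}) and polarization it suffices to prove
\begin{gather}\label{eq_two}
|\varphi(1-h_\mu h_\nu)|\leq20B^24^{-s},\qquad|\varphi(h_\mu h_\nu(1-\Theta))|\leq16B^24^{-s}.
\end{gather}
The assumptions (\ref{eq_mom}) give
\begin{gather}\label{eq_phimom}
\varphi(1)\leq4B^2,\qquad\varphi\big((3x/r)^{2s}\big)\leq4B^24^{-s},\qquad\varphi(Z^2)\leq4B^24^{-n}.
\end{gather}

We begin with the first inequality in (\ref{eq_two}). For $0\leq x\leq\Lambda$ we have $x+m\leq rD^2$, so Lemma \ref{lemma_cut} applies to $h_\mu$ and $h_\nu$. Since $2s\leq S$ and $4(x+m)/3r\leq\max(3x/r,1/2)$, it yields
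$$
0\leq1-h_\mu h_\nu\leq\min\big(1,\,2(3x/r)^{2s}+2\cdot4^{-s}\big).
$$
For $x\geq\Lambda$, Lemma \ref{lemma_cheb} gives $|1-h_\mu h_\nu|\leq Z\leq Z^2$. Hence
$$
|1-h_\mu h_\nu|\leq2(3x/r)^{2s}+2\cdot4^{-s}+Z^2\quad\mbox{on}\ [0,\infty).
$$
The first inequality now follows from (\ref{eq_phimom}) and Lemma \ref{lemma_pos} for the half-line $[0,\infty)$.

We turn to the second inequality. If $x$ is one of the integers $0,\dots,t-1$, only the term $j=x$ contributes to $\Theta(x)$, and it equals $1$. Therefore $1-\Theta=\binom xtQ$ with $Q\in\dR[x]$, and
$$
h_\mu h_\nu(1-\Theta)=GF,\quad\mbox{where}\quad G:=\binom xt\phi_\mu^S,\quad F:=\tilde h_\mu h_\nu Q.
$$
As $\deg\Theta<3R$, both $F$ and $G$ have degree at most $n$. To estimate them, put
$$
W(x)=\prod_{j=1}^R\Big(1+\frac xj\Big)\leq\big(e(1+x/R)\big)^R,\qquad x\geq0.
$$
The function $W$ is increasing, and it dominates $|\Pi|$ and $|\binom xj|$ for $j\leq R$.

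Suppose $t\leq x\leq\Lambda$. Then $\binom xt\geq1$ and $x\geq R/2$, so
$$
|Q(x)|\leq(R+1)W(x)^3\leq2^R(9x/R)^{3R}.
$$
By Lemma \ref{lemma_cut} we have $|\tilde h_\mu h_\nu|\leq(16r/x)^S=(R/16x)^{4R}$. Thus
$$
|F(x)|\leq\Big(\frac{2\cdot9^3}{16^4}\cdot\frac Rx\Big)^R\leq\Big(\frac{4\cdot9^3}{16^4}\Big)^R\leq20^{-R}.
$$
Next, $|G|\leq W\leq6^R$ on $[0,R]$. On $[R,\Lambda]$ we have $W\leq(6x/R)^R$ and $\phi_\mu^S\leq(R/x)^R$, so again $|G|\leq6^R$. Since $\Lambda/2\geq t$, Lemma \ref{lemma_cheb} extends these bounds to
$$
|F|\leq20^{-R}(1+Z)\ \mbox{on}\ [t,\infty),\qquad|G|\leq6^R(1+Z)\ \mbox{on}\ [0,\infty).
$$
The number $S$ is even, so the polynomials $\phi_\mu^S\big(20^{-R}(1+Z)\pm F\big)$ are nonnegative on $[t,\infty)$. We apply Lemma \ref{lemma_pos}, first for $[t,\infty)$ and then for $[0,\infty)$, and obtain
$$
|\varphi(GF)|\leq20^{-R}\varphi\big(G(1+Z)\big)\leq(3/10)^R\varphi\big((1+Z)^2\big).
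$$
By (\ref{eq_phimom}), $\varphi((1+Z)^2)\leq2\varphi(1)+2\varphi(Z^2)\leq16B^2$. As $R\geq2s$, this proves the second inequality in (\ref{eq_two}). \hfill $\Box$\mn

\noindent\textbf{Remark.} If $\omega$ is a state of $\pi_0$, and $\Pi(N)$ and $h(N)$ are replaced by the vacuum projection and the identity, then the formula for $\Psi$, summed over all $\eta$, is the usual identification of a representation with the one induced from its vacuum space. The term $GF$ measures the failure of this identification.

\section{Convergence of the bootstrap}\label{sect_conv}
Assign weights $\alpha_j$ to $q_j$ and $\beta_j$ to $p_j$. The \textit{weight} $\wt(w)$ of a word $w$ in the generators is the sum of the weights of its letters.

\begin{defn}\label{defn_growth}
Let $\alpha_j,\beta_j\in(0,1)$. A Hermitian element $H\in\cA$ satisfies the \textit{growth condition} with these weights if for each $E_0>0$ there are $C\geq1$ and $c_0\in(0,1]$ with the following property. For all large $k$, every solution $\omega$ of level $k$ with energy in $[-E_0,E_0]$ obeys
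\begin{gather}\label{eq_growth}
\norm w_\omega\leq C^\ell\ell^{\wt(w)}
\end{gather}
for all words $w$ of length $\ell$, $1\leq\ell\leq c_0k$. In this case we put
$$
\theta=\max_j\max(\alpha_j,\beta_j),\qquad\kappa=\max_j\max(1,\alpha_j+\beta_j),\qquad\gamma=\frac{1-\theta}{\kappa-\theta}.
$$
\end{defn}

Note that $\gamma=1$ if $\alpha_j+\beta_j=1$ for all $j$.

\begin{thm}\label{thm_main}
Let $H$ be regular and satisfy the growth condition. For each $E_0>0$ there is $c>0$ such that the following holds for every $m\in\dN$ and all sufficiently large $k$. If $\omega$ is a solution of level $k$ with energy $E\in[-E_0,E_0]$, then there are an eigenvalue $E'$ of $H$ and a density matrix $\varrho$ supported on its eigenspace such that
$$
|E-E'|\leq e^{-ck^\gamma},\qquad|\omega(w)-\Tr\,\pi_0(w)\varrho|\leq e^{-ck^\gamma}
$$
for all words $w$ of length at most $m$. In particular, $\bigcap_k\Sigma_k=\mathrm{spec}\,H$.
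\end{thm}
\noindent\textbf{Proof.} Put $m'=2\max(m,\deg H)$ and $s=\lfloor c_1k^\gamma\rfloor$, where $c_1>0$ is fixed below. We assume $k$ so large that $s\geq m'$. Choose
$$
\lambda_j=s^{(\beta_j-\alpha_j)/2}.
$$
Then $\lambda_j\ell^{\alpha_j}$ and $\lambda_j^{-1}\ell^{\beta_j}$ are at most $s^{\kappa/2}\max(1,\ell/s)^\theta$. So (\ref{eq_growth}) implies that each word of length $\ell\leq c_0k$ in the $a_j,a_j^*$ has seminorm at most $\big(2Cs^{\kappa/2}\max(1,\ell/s)^\theta\big)^\ell$. The element $N^ja^\mu$ is a sum of $d^j$ such words. Hence, for $|\mu|\leq m'$ and $2j+m'\leq c_0k$,
\begin{gather}\label{eq_Nj}
\norm{N^ja^\mu}_\omega\leq d^jy_j^{2j+m'},\qquad y_j:=6Cs^{\kappa/2}\max(1,j/s)^\theta.
\end{gather}

We now choose the parameters of Theorem \ref{thm_round}. Let $r=\lceil6dy_s^2\rceil$. Then $r\geq6s\geq6m'$. For any $D$ the number $n=2^{12}rD$ satisfies $n/s\leq C_2s^{\kappa-1}D$, where $C_2$ depends only on $C$ and $d$. Take $C_3\geq32$ with $C_3^{2-2\theta}\geq6C_2^{2\theta}$ and put
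$$
D=\big\lceil C_3s^{\theta(\kappa-1)/(1-\theta)}\big\rceil.
$$
Then $(n/s)^{2\theta}\leq D^2/6$, and therefore
$$
dy_s^2\leq r/6,\qquad dy_n^2=dy_s^2(n/s)^{2\theta}\leq rD^2/32.
$$
Since $\kappa+\theta(\kappa-1)/(1-\theta)=1/\gamma$, we have $n\leq C_4s^{1/\gamma}$ with $C_4$ independent of $k$ and $m$. We fix $c_1$ such that $3C_4c_1^{1/\gamma}\leq c_0$. Then $2n+m'\leq3n\leq c_0k$. By (\ref{eq_Nj}), the assumptions (\ref{eq_mom}) hold with $m'$ in place of $m$ and $B=y_n^{m'}$.

Let $\Psi$ be the vector given by Theorem \ref{thm_round}. A word $w$ of length at most $m'$ in the $q_j,p_j$ is a linear combination of elements $a^{*\nu}a^\mu$ with $|\mu|+|\nu|\leq m'$. The coefficients, like $B$, grow at most polynomially in $k$. Thus for large $k$
\begin{gather}\label{eq_close}
|\omega(w)-\langle\pi_0(w)\Psi,\Psi\rangle|\leq\delta:=3^{-s}.
\end{gather}

In the rest of the proof, the constants implied by $O$ are independent of $k$, $E$ and $\omega$. Since $\omega(1)=1$ and $\omega((H-E)^2)=0$, it follows from (\ref{eq_close}) that
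$$
\norm\Psi^2=1+O(\delta),\qquad\norm{\pi_0(H-E)\Psi}=O(\delta^{1/2}).
$$
So there is an eigenvalue $E'$ with $|E-E'|=O(\delta^{1/2})$. Only finitely many eigenvalues lie in $[-E_0-1,E_0+1]$, and they are isolated. Hence the projection $\Psi'$ of $\Psi$ onto $\ker\pi_0(H-E')\otimes\cK$ satisfies $\norm{\Psi-\Psi'}=O(\delta^{1/2})$.

Let $w$ have length at most $m$. Then $\norm{\pi_0(w)\Psi}=O(1)$ by (\ref{eq_growth}) and (\ref{eq_close}). Also $\norm{\pi_0(w^*)\Psi'}=O(1)$, because the eigenspaces are finite-dimensional subspaces of $\cS$. Consequently,
\begin{align*}
&\langle\pi_0(w)\Psi,\Psi\rangle-\langle\pi_0(w)\Psi',\Psi'\rangle\\
&\qquad=\langle\pi_0(w)\Psi,\Psi-\Psi'\rangle+\langle\Psi-\Psi',\pi_0(w^*)\Psi'\rangle=O(\delta^{1/2}).
\end{align*}
Let $\varrho$ be the reduced density matrix of $\Psi'/\norm{\Psi'}$. Both errors in the theorem are then $O(3^{-s/2})$, which is less than $e^{-c_1k^\gamma/2}$ for large $k$. So $c=c_1/2$ has the required property. \hfill $\Box$\mn

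In gauge theories one works with invariant observables only. Let $G$ be a compact connected subgroup of $O(d)$ which leaves $H$ invariant, and let $\cB$ be the algebra of invariants in $\cA$. Averaging over $G$ defines a conditional expectation $\Phi:\cA\to\cB$ which preserves each $\cA^{(k)}$, see \cite[Section 3]{ss}. Let $J=\sum_iJ_i^2\in\cB$, where $J_i\in\cA^{(2)}$ are the Hermitian generators of the action of $G$ for an orthonormal basis of its Lie algebra.

\begin{cor}\label{cor_gauge}
Let $H,E_0,c$ be as in Theorem \ref{thm_main}, and let $k$ be large. Suppose that $|E|\leq E_0$ and that a linear functional $\omega_0$ on $\cB\cap\cA^{(2k)}$ satisfies
$$
\omega_0(1)=1,\qquad\omega_0(\Phi(y^*y))\geq0,\qquad\omega_0(b(H-E))=0,\qquad\omega_0(J)=0
$$
for $y\in\cA^{(k)}$ and $b\in\cB\cap\cA^{(2k-\deg H)}$. Then $E$ is within $e^{-ck^\gamma}$ of an eigenvalue of $H$ which has a $G$-invariant eigenfunction.
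\end{cor}
\noindent\textbf{Proof.} Since $\Phi(y(H-E))=\Phi(y)(H-E)$, the functional $\omega_0\circ\Phi$ is a solution of level $k$. Theorem \ref{thm_main} with $m=4$ gives $\Tr\,\pi_0(J)\varrho=O(e^{-ck^\gamma})$. On an eigenspace without invariant vectors, $\pi_0(J)$ is positive definite. Only finitely many eigenspaces are involved, so for large $k$ the eigenspace of $E'$ is not of this kind. \hfill $\Box$

\section{Example: Quasi-elliptic Hamiltonians}\label{sect_ell}
Denote the generators $q_j,p_j$ by $z_1,\dots,z_{2d}$, and assign to $z_i$ an \textit{order} $b_i\in\dN$. The order of a word is the sum of the orders of its letters. Let $\cA_{[n]}$ be the span of the words of order at most $n$. Put $b=\max_ib_i$, and let $\sigma$ and $\sigma'$ be the smallest and the largest order of the $d$ words $q_jp_j$. Then
$$
[\cA_{[n]},\cA_{[n']}]\subseteq\cA_{[n+n'-\sigma]},
$$
and the associated graded algebra is the polynomial algebra in $z_1,\dots,z_{2d}$. We call its homogeneous elements \textit{forms}.

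A Hermitian element $H\in\cA_{[\tau]}$, $\tau\geq1$, is \textit{quasi-elliptic} if the corresponding form $H_0$ of order $\tau$ has no zero in $\dR^{2d}\setminus\{0\}$. Then every $b_i$ divides $\tau$. It is known that quasi-elliptic elements are regular, see \cite{bbr}.

For true eigenfunctions, estimates like the following one are proved by commutators with an elliptic inequality, see \cite{nelson,cgr}. A pseudo-state need not obey that inequality. We replace it by a sum of squares identity from the Appendix.

\begin{prop}\label{prop_ell}
Let $H$ be quasi-elliptic and $E_0>0$. There is $K\geq1$ such that for all large $k$, all solutions $\omega$ of level $k$ with energy in $[-E_0,E_0]$, and all words $w$ of order $n$, $1\leq n\leq k$, we have $\norm w_\omega\leq K^nn^{n/\sigma}$.
\end{prop}
\noindent\textbf{Proof.} Let $M_n$ be the maximum of $\norm w_\omega$ over the words of order at most $n$, with $M_n=0$ for $n<0$. The letter $C$ stands for constants which depend only on $H$, the orders and $E_0$.

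Put $\Omega=\sum_iz_i^{2\tau/b_i}$ and choose $\varepsilon>0$ such that $H_0^2-\varepsilon\Omega$ is positive on $\dR^{2d}\setminus\{0\}$. By Theorem \ref{thm_app} there is $j\geq2d$ such that $\Omega^{j-1}(H_0^2-\varepsilon\Omega)$ is a sum of squares of real forms of order $j\tau$. Let $u_i=z_i^{j\tau/b_i}$. Both $\varepsilon^{-1}\Omega^{j-1}$ and $\Omega^j-u_i^2$ are sums of squares of forms. So for each $i$ there is an identity $\sum_v(vH_0)^2=u_i^2+\sum_gg^2$ with finitely many real forms $v$ of order $(j-1)\tau$ and $g$ of order $j\tau$. Lifting these forms to $\cA$ we get
\begin{gather}\label{eq_lift}
\sum_v\big(v(H-E)\big)^*v(H-E)=u_i^*u_i+\sum_gg^*g+y_i,\qquad y_i\in\cA_{[2j\tau-1]},
\end{gather}
where $y_i$ depends polynomially on $E$.

We claim that $\cA_{[2j\tau-1]}$ is spanned by products $w_1^*w_2$ of words $w_1$ of order at most $j\tau$ and $w_2$ of order less than $j\tau$. By induction on the order it suffices to split commutative monomials in this way. Such a monomial is a product of blocks $z_i^{\tau/b_i}$ and a remainder of order less than $2d\tau\leq j\tau$. If there are at least $j$ blocks, let $w_1$ consist of $j$ of them. Otherwise let $w_1$ be the remainder. This proves the claim.

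Now put $n_1=2dj\tau$ and let $w'$ be a word of order $n$, where $n_1\leq n\leq k$. Some letter $z_i$ occurs in $w'$ at least $j\tau/b_i$ times. Moving these letters to the left, we write $w'=u_iw+w''$. Here $w$ is a word of order $n-j\tau$ and $\norm{w''}_\omega\leq CnM_{n-\sigma}$. By (\ref{eq_null}) and the Leibniz rule,
$$
\norm{v(H-E)w}_\omega=\norm{v[H,w]}_\omega\leq CnM_{n-\sigma}.
$$
By the claim, $|\omega(w^*y_iw)|\leq CM_nM_{n-1}$. We multiply (\ref{eq_lift}) by $w^*$ from the left and by $w$ from the right and apply $\omega$. This gives
$$
\norm{w'}_\omega\leq CnM_{n-\sigma}+C(M_nM_{n-1})^{1/2},
$$
and hence
\begin{gather}\label{eq_rec}
M_n\leq C(nM_{n-\sigma}+M_{n-1})\quad\mbox{for}\ n_1\leq n\leq k.
\end{gather}

It remains to start the recursion. For every word, $\norm w_\omega^2=\omega(w^*w)\leq\norm{w^*w}_\omega$. If $k\geq2n_1$, this and (\ref{eq_rec}) yield $M_{n_1}^2\leq M_{2n_1}\leq CM_{n_1}$. Thus $M_{n_1}\leq C$. Fix $L\leq k$ and put $y=KL^{1/\sigma}$. If $K$ is large enough, then $M_n\leq y^n$ for $n\leq n_1$. For $n_1<n\leq L$ the same bound follows by induction, because the right side of (\ref{eq_rec}) is at most $Cy^n(K^{-\sigma}+K^{-1})$. Taking $n=L$ we obtain the assertion. \hfill $\Box$

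\begin{thm}\label{thm_ell}
Let $H$ be quasi-elliptic and $b<\sigma$. Then the conclusion of Theorem \ref{thm_main} holds with $\gamma=(\sigma-b)/(\sigma'-b)$. In particular, it holds with $\gamma=1$ in each of the following cases:
\begin{enumerate}
\item[$(i)$] $H=\sum_jp_j^2+V(q)$, where $V$ is a nonconstant real polynomial with positive definite leading form;
\item[$(ii)$] $H$ is nonconstant and its symbol of highest total degree has no zero in $\dR^{2d}\setminus\{0\}$.
\end{enumerate}
\end{thm}
\noindent\textbf{Proof.} A word of length $\ell$ has order at most $b\ell$. Hence Proposition \ref{prop_ell} gives the growth condition with $c_0=1/b$ and the weights $b_i/\sigma<1$. Here $\theta=b/\sigma$ and $\kappa=\sigma'/\sigma$. In case $(i)$ we give $q_j$ the order $1$ and $p_j$ the order $(\deg V)/2$. In case $(ii)$ all orders are $1$. In both cases $b<\sigma=\sigma'$. \hfill $\Box$\mn

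For $d=1$, case $(i)$ contains every nonconstant polynomial potential which is bounded from below.

\section{Example: Yang--Mills matrix models}\label{sect_ym}
In this section
\begin{gather}\label{eq_ym}
H=p_1^2+\dots+p_d^2+f_1(q)^2+\dots+f_M(q)^2,
\end{gather}
where the $f_i$ are real polynomials of degree at most $2$. We assume that
\begin{gather}\label{eq_span}
q_1,\dots,q_d\in\mathrm{Lin}\{1,\ \partial_lf_i;\ l\leq d,\ i\leq M\}.
\end{gather}

The main example is the following one. Let $\gog$ be a compact semisimple Lie algebra with an invariant scalar product, and let the configuration space consist of the tuples $(X_1,\dots,X_\nu)$ in $\gog$, where $\nu\geq2$. The Yang--Mills potential is $\sum_{i<j}|[X_i,X_j]|^2$. It vanishes on all commuting tuples, so $H$ is not quasi-elliptic. The partial derivatives of the coordinates of the brackets are linear forms. They have no common zero other than the origin, because $\gog$ has trivial center. Thus (\ref{eq_span}) holds. It continues to hold when positive mass terms are added or the brackets are shifted by linear terms.

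The element (\ref{eq_ym}) is regular. Indeed, a Schr\"odinger operator with a nonnegative polynomial potential is essentially self-adjoint on $\cS$. Let $g=\partial_lf_i$ and $u=f_ig(1+g^2)^{-1/2}$. On $\cS$ the inequality $p_l^2\geq\partial_lu-u^2$ gives $p_l^2+2f_i^2\geq|g|-\mathrm{const}$. By (\ref{eq_span}) the resolvent is therefore compact. This is the zero-point energy argument of B.~Simon \cite{simon}. The eigenfunctions decay exponentially \cite{agmon}, and by interior elliptic estimates they belong to $\cS$. The next proof uses a polynomial substitute for Simon's argument.

\begin{prop}\label{prop_ym}
Under the assumption (\ref{eq_span}), the element (\ref{eq_ym}) satisfies the growth condition with $\alpha_j=2/3$ and $\beta_j=5/6$.
\end{prop}
\noindent\textbf{Proof.} Let $\omega$ be a solution of level $k$ with energy $E\in[-E_0,E_0]$, and fix $L$ with $1\leq L\leq k-2$. Constants $C$ depend only on the $f_i$ and on $E_0$. The letter $X$ runs through the elements $p_l$ and $f_i(q)$, so that $H=\sum_XX^2$.

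First we consider words in the $q_j$ alone. Let $U_\ell$ be the largest seminorm of such a word of length at most $\ell$, with $U_{-1}=0$. Let $u(q)$ be a real polynomial of degree at most $L$. Applying $\omega$ to the identity $[u,[H,u]]=2\sum_l(\partial_lu)^2$ we get
\begin{gather}\label{eq_ims}
\sum_X\norm{Xu}_\omega^2=E\norm u_\omega^2+\sum_l\norm{\partial_lu}_\omega^2.
\end{gather}
Let $w$ be a word in the $q_j$ of length at most $\ell$, where $\ell<L$, and let $g=\partial_lf_i=\ii[p_l,f_i]$. Then
$$
\norm{gw}_\omega^2=\ii\,\omega(wg[p_l,f_i]w)\leq\norm{p_lgw}_\omega\norm{f_iw}_\omega+\norm{f_igw}_\omega\norm{p_lw}_\omega.
$$
We estimate the right side by (\ref{eq_ims}) for $u=w$ and $u=gw$. In view of (\ref{eq_span}) we obtain
$$
U_{\ell+1}^2\leq C(U_\ell+LU_{\ell-1})(U_{\ell+1}+LU_\ell).
$$
Put $y_0=K_0L^{2/3}$ with $K_0\geq1$. If $U_i\leq y_0^i$ for $i\leq\ell$, then $U_\ell+LU_{\ell-1}\leq2L^{1/3}y_0^\ell$, and it follows that $U_{\ell+1}\leq CL^{2/3}y_0^\ell$. Since $U_0=1$, induction shows that for a sufficiently large $K_0$
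\begin{gather}\label{eq_U}
U_\ell\leq(K_0L^{2/3})^\ell\quad\mbox{for}\ \ell\leq L.
\end{gather}

Now we consider words in the letters $X$, of order $5$, and $q_j$, of order $4$. The commutator of two letters is a linear combination of $1$ and the $q_j$, and taking it lowers the total order by at least $6$. Let $M_n$ be the largest seminorm of a word of order at most $n$, with $M_n=0$ for $n<0$. Put $y=KL^{1/6}$, where $K^4\geq K_0$. We show by induction that $M_n\leq y^n$ for $n\leq L$, provided that $K$ is large.

Let $w'$ be a word of order at most $n$. If it contains no letter $X$, then (\ref{eq_U}) applies. Otherwise we move one such letter $X'$ to the left. Then $w'=X'w+w''$, where $w$ is a word of order at most $n-5$ and $\norm{w''}_\omega\leq CnM_{n-6}$. Put $Y^2=\sum_X\norm{Xw}_\omega^2$. Using $[X^2,w]=2X[X,w]-[X,[X,w]]$ we compute
$$
Y^2=E\norm w_\omega^2+\omega(w^*[H,w])\leq E_0M_{n-5}^2+CYnM_{n-6}+Cn^2M_{n-5}M_{n-7}.
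$$
By the induction hypothesis this implies
$$
\norm{w'}_\omega\leq Y+CnM_{n-6}\leq C(y^{n-5}+Ly^{n-6})\leq Cy^n(K^{-5}+K^{-6}),
$$
which is at most $y^n$ for large $K$. The induction is complete.

A word $w$ of length $\ell$ in the $q_j,p_j$ has order $n=6\,\wt(w)\leq5\ell$. If $\ell\leq k/6$ and $k\geq12$, we may take $L=n$. Then $\norm w_\omega\leq K^n(5\ell)^{\wt(w)}$, which gives (\ref{eq_growth}). \hfill $\Box$\mn

Here $\theta=5/6$ and $\kappa=3/2$. So Theorem \ref{thm_main} yields

\begin{thm}\label{thm_ym}
For Hamiltonians (\ref{eq_ym}) satisfying (\ref{eq_span}), the conclusions of Theorem \ref{thm_main} and Corollary \ref{cor_gauge} hold with $\gamma=1/4$. In particular, the bootstrap converges for every bosonic Yang--Mills matrix model with compact semisimple gauge group and at least two matrices, with or without the Gauss law.
\end{thm}

We do not claim that the exponent $1/4$ is optimal.

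\section{Further examples}\label{sect_further}
In this section $\lambda_j=1$ and $N_j=a_j^*a_j$.

\begin{exam} \textit{(Bose--Hubbard models.)}
Let $H=\sum_ju_ja_j^{*2}a_j^2+H'$, where $u_j>0$ and $H'$ is any Hermitian element of degree at most $3$. The term $H'$ may contain hopping, driving and squeezing, so the particle number need not be conserved. By Theorem \ref{thm_ell}$(ii)$ the bootstrap converges exponentially. \hfill $\edex$
\end{exam}

\begin{exam} \textit{(Anisotropic oscillators.)}
Let $H=\sum_jp_j^2+\sum_jq_j^{2l_j}+V_1(q)$ with $l_j\in\dN$. Suppose that $V_1$ is real and that all its monomials $q^\mu$ satisfy $\sum_j\mu_j/l_j<2$. Let $l$ be a common multiple of the $l_j$, and give $p_j$ the order $l$ and $q_j$ the order $l/l_j$. Then $H$ is quasi-elliptic and $b=l<\sigma$. Theorem \ref{thm_ell} applies with $\gamma=\min_jl_j/\max_jl_j$. \hfill $\edex$
\end{exam}

The last example shows that the growth condition cannot be dropped from Theorem \ref{thm_main}. It uses characters which cannot be induced in the sense of \cite{ss}, but for which this becomes visible only in high degree. D.~Grigoriev's lower bound for the knapsack problem \cite{grig} has the same origin.

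\begin{exam}\label{exam_counter}
Let $d=2$ and
$$
H=(N_1+N_2+1)(2N_1-2N_2-1)^2.
$$
This element is diagonal in the Hermite basis, and its eigenvalue on $e_\eta$ is an integer which is at least $|\eta|+1$. Hence $H$ is regular. We show that \textit{$\Sigma_k$ contains $[0,\infty)$ for every $k\geq\deg H$.}

Let $\Phi$ be the conditional expectation of $\cA$ onto $\dC[N_1,N_2]$ given by the natural $\dZ^2$-grading. For $E\geq0$ choose $\delta\geq1/2$ such that $(2k+\delta+1)(2\delta-1)^2=E$. Let $\chi$ be the character with $\chi(N_1)=k+\delta$ and $\chi(N_2)=k$, and put $\omega=\chi\circ\Phi$. Then $\omega(y(H-E))=\chi(\Phi(y))\chi(H-E)=0$ for all $y$.

Every $y\in\cA^{(k)}$ is a sum of elements $a_1^{(g_1)}a_2^{(g_2)}f_g(N_1,N_2)$ with $g\in\dZ^2$ and $|g_j|\leq k$. Here $a^{(l)}=a^l$ and $a^{(-l)}=a^{*l}$ for $l\geq0$. Thus $\Phi(y^*y)$ is a sum of elements $f_g^*f_g$, each multiplied by factors
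$$
N_j(N_j-1)\cdots(N_j-l+1)\quad\mbox{or}\quad(N_j+1)\cdots(N_j+l),\qquad l\leq k.
$$
Since $\chi(N_j)\geq k$, all of these are nonnegative under $\chi$. So $\omega$ restricts to a solution of level $k$ with energy $E$. \hfill $\edex$
\end{exam}

\section*{Appendix}
We prove the weighted Positivstellensatz used in Section \ref{sect_ell}. When all orders are equal, results of this type go back to B.~Reznick \cite{rez}. The proof relies on the representation theorem \cite[Theorem 5.4.4]{mar}: if $\cT$ is an Archimedean preordering of a commutative unital real algebra $\cR$, and $f\in\cR$ satisfies $\chi(f)>0$ for all real characters $\chi$ which are nonnegative on $\cT$, then $f\in\cT$.

\begin{thm}\label{thm_app}
Let $z_1,\dots,z_{2d}$ be commuting variables whose orders $b_i$ divide $\tau$, and put $\Omega=\sum_iz_i^{2\tau/b_i}$. Let $F$ be a real form of order $2\tau$ which is positive on $\dR^{2d}\setminus\{0\}$. Then for all large $j$ the form $\Omega^{j-1}F$ is a sum of squares of real forms of order $j\tau$.
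\end{thm}
\noindent\textbf{Proof.} Let $\cR$ be the algebra of fractions $f/\Omega^j$, where $f$ is a real form of order $2j\tau$. Let $\cT$ consist of those fractions whose numerator can be chosen as a sum of squares of forms of order $j\tau$. Since $\Omega$ is such a sum, $\cT$ is a preordering. It suffices to show that $F/\Omega\in\cT$.

The elements of $\cR$ which are bounded with respect to $\cT$ form a subalgebra. It contains the elements $z_i^{2\tau/b_i}/\Omega$, because they lie in $\cT$ and have sum $1$. If $u$ is a monomial of order $2j\tau$ and $x=u/\Omega^j$, then $x^{2\tau}$ is a product of these elements. As $1+x^{2\tau}\pm x$ is a sum of squares in $\dR[x]$, the element $x$ is bounded too. Hence $\cT$ is Archimedean.

Let $\chi$ be a real character of $\cR$ which is nonnegative on $\cT$. The map $f/\Omega^j\mapsto f$ embeds $\cR$ into $\dR[z]/(\Omega-1)$, and the latter ring is integral over the image. So $\chi$ is the evaluation at a point $\zeta\in\dC^{2d}$ with $\Omega(\zeta)=1$. If the order of a monomial $g$ is divisible by $\tau$, then $g(\zeta)^2\geq0$, so $g(\zeta)$ is real.

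Let $I=\{i:\zeta_i\neq0\}$ and consider the homomorphism $\mu\mapsto\zeta^\mu$ of $\dZ^I$ into the divisible group $\dC^\times/\dR^\times$. It is trivial on all $\mu$ for which $\tau$ divides $\sum_i\mu_ib_i$. For $\mu\in\dN_0^I$ we have just seen this, and the general case follows by adding multiples of $\tau$ to the entries. Hence it factors through a subgroup of $\dZ/\tau\dZ$, and it extends to that group. This means that there is a number $\xi$ with $\xi^\tau=\pm1$ such that all $\zeta_i':=\xi^{-b_i}\zeta_i$ are real. Forms of order $2\tau$ take the same value at $\zeta$ and at $\zeta'$. Therefore $\Omega(\zeta')=1$ and $\chi(F/\Omega)=F(\zeta')>0$. By the representation theorem, $F/\Omega\in\cT$. \hfill $\Box$

\end{document}
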